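\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kl}{\operatorname{KL}_2}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal constants in the inequalities of Maurey and Talagrand
for random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The concentration inequalities of Maurey and Talagrand for a random
permutation of $n$ points have the same form as those for independent
variables, but their best known exponents are four times smaller. We show
that this loss disappears as $n\to\infty$. The best constant in Talagrand's
convex distance inequality on the symmetric group, known to be at least
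$1/16$, tends to $1/4$. The subgaussian constant for the Hamming metric,
known to lie between $n/4$ and $n-1$, is $(1/4+o(1))n$. At distances of order
$n$, the exact rate of concentration is Vajda's tight form of Pinsker's
inequality. All three results follow from one lemma, which confines the
first-order part of a function between two levels. We apply them to sampling
without replacement.
\end{abstract}

\section{Introduction}

\subsection{The inequalities of Maurey and Talagrand}

Let $\mu$ be the uniform distribution on the symmetric group $S_n$, and let
$d(\sigma,\tau)=\#\{x:\sigma(x)\ne\tau(x)\}$ be the Hamming distance. Maurey
\cite{Mau} proved that Lipschitz functions on this space have Gaussian tails
on the scale $\sqrt n$. The best constant in his inequality is the
\emph{subgaussian constant} $\varsigma_n^2$, the least number for which
\[
\ln\E e^{\lambda(f-\E f)}\le \varsigma_n^2\lambda^2/2
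\]
holds for all real $\lambda$ and all $1$-Lipschitz $f$. Bobkov, Houdr\'e and
Tetali \cite{BHT} took up the problem of computing it and obtained
$(n-1)/16\le\varsigma_n^2\le n-1$. Yancey \cite{Yan} proved that
$\varsigma_n^2>n/4$ for $n\ge3$, and lowered the upper bound by a bounded
amount. For $n$ independent variables, McDiarmid's inequality \cite{McD89}
gives $n/4$.

A stronger form of concentration involves the \emph{convex distance} to a
nonempty set $A$, defined by
\[
d_{\rm c}(\sigma,A)^2=\min_{\rho}\sum_{x=1}^n
\rho\bigl(\{\tau:\tau(x)\ne\sigma(x)\}\bigr)^2,
\]
where $\rho$ ranges over the distributions on $A$. Let $K_n$ be the largest
$K$ such that
\begin{equation}\label{eq:tal}
\E\exp\bigl(K\,d_{\rm c}(\sigma,A)^2\bigr)\le\frac1{\mu(A)}
\qquad\text{for all nonempty }A\subseteq S_n .
\end{equation}
Talagrand \cite{Tal} proved that $K_n\ge1/16$, and that on product spaces one
may take $K=1/4$. His theorem was extended to other permutation groups in
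\cite{McD02,LM,Sam}, but to our knowledge the constant $1/16$ has not been
improved.

The two factors of four have a common origin. The known proofs fix one value
of the permutation at a time. Changing one value forces a second change,
which doubles the distance. The question is whether the best constants
reflect this doubling.

Throughout, $\E$ without a subscript refers to $\mu$ and to any auxiliary
randomness, and $\E_P$ refers to a distribution $P$. We write $D(P\Vert Q)$
for the Kullback--Leibler divergence, $|\cdot|$ for the Euclidean norm, and
$t_\pm=\max\{\pm t,0\}$. The letter $C$ denotes absolute constants.

\subsection{Transportation costs and the two-level reduction}

We show that the doubling has no asymptotic effect, by bounding the
divergence of distributions that are far from $\mu$. Two costs measure how
far. For distributions $P_1,P_2$ on $S_n$, put
\[
W(P_1,P_2)=\min\E\,d(X,Y),\qquad
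T(P_1,P_2)=\min\E\sum_{x=1}^n\Pr\bigl(Y(x)\ne X(x)\mid X\bigr)^2,
\]
where both minima are over couplings of $X\sim P_1$ and $Y\sim P_2$. The cost
$T$ is not symmetric. For a product distribution $Q$, Marton
\cite{Mar86,Mar96} proved that $D(P\Vert Q)$ is at least each of
$2W(P,Q)^2/n$, $T(P,Q)/2$ and $T(Q,P)/2$. The closest earlier work on $S_n$
is that of Samson \cite{Sam}, whose results give
\begin{equation}\label{eq:samson}
D(P\Vert\mu)\ge\frac{W(P,\mu)^2}{2(n-1)},\qquad
D(P\Vert\mu)\ge\frac18\max\{T(P,\mu),T(\mu,P)\}.
\end{equation}

Our starting point is the way Berend, Harremo\"es and Kontorovich \cite{BHK}
minimize $D(P\Vert Q)$ subject to $\nrm{P-Q}_1\ge v$. They observe that only
the partition into $\{p>q\}$ and its complement matters, and that the best
$P$ for a given partition has a density that takes two values. For
non-atomic $Q$, they deduce that the minimum is Vajda's bound \cite{Vaj,FHT}
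\begin{equation}\label{eq:L}
L(v)=\inf_{0<\theta<1-v/2}\kl(\theta+v/2,\theta),\qquad 0\le v<2,
\end{equation}
where $\kl(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$. The function $L$ is
convex and increasing, $L(v)=v^2/2+O(v^4)$, and
$D(P\Vert Q)\ge L(\nrm{P-Q}_1)\ge\frac12\nrm{P-Q}_1^2$ always holds
\cite{FHT}.

We apply this reduction to the joint law of $(x,\sigma(x))$ for a random
position $x$. This law has uniform marginals whatever the law of $\sigma$ is,
so sums of a function of $x$ and a function of $\sigma(x)$ can be ignored.
Lemma~\ref{lem:two} shows that, up to such sums and a small error, the
first-order part of a $1$-Lipschitz function takes values in $[0,1]$. The
classical argument gives an interval of length $2$. As a result, each step of
an induction is decided by the partition $\{p>q\}$ alone, as in \cite{BHK}.
The two-valued densities of \cite{BHK} then supply the extremal examples.

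\section{Main results}

Our main theorem gives the inequalities of Marton and Talagrand on $S_n$ with
the constants of a product space, in the limit.

\begin{thm}\label{thm:tal}
There are positive numbers $\kappa_n=\frac12-O(1/\sqrt{\ln n})$ with the
following properties.
\begin{enumerate}
\item[(a)] Every distribution $P$ on $S_n$ satisfies
\[
D(P\Vert\mu)\ge\kappa_n\max\{T(P,\mu),T(\mu,P)\}.
\]
\item[(b)] Inequality \eqref{eq:tal} holds with $K=\kappa_n/2$. Moreover,
$\lim_{n\to\infty}K_n=1/4$.
\end{enumerate}
\end{thm}

The bounded differences inequality also keeps its constant, uniformly in the
weights.

\begin{thm}\label{thm:mau}
There are numbers $\eta_n\to0$ with the following property. Let
$c\in[0,\infty)^n$ be nonzero, and suppose that
$|f(\sigma)-f(\tau)|\le\sum_xc_x\ind{\sigma(x)\ne\tau(x)}$ for all
$\sigma,\tau\in S_n$. Then, for $\lambda\in\R$ and $t>0$,
\[
\ln\E e^{\lambda(f-\E f)}\le(1+\eta_n)\frac{\lambda^2|c|^2}{8},\qquad
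\mu(f-\E f\ge t)\le\exp\Bigl(-\frac{2t^2}{(1+\eta_n)|c|^2}\Bigr).
\]
In particular, $\lim_{n\to\infty}\varsigma_n^2/n=1/4$.
\end{thm}

Both theorems improve the exponents that follow from \eqref{eq:samson} by a
factor tending to four. They determine the limits of the best constants, and
the error terms are too large to give an improvement for small $n$. Yancey's
bound shows that $\eta_n$ cannot be replaced by $0$. We do not know whether
$K_n\ge1/4$ for every $n$.

At distances of order $n$ the Gaussian bound is no longer exact. The
counterpart of the quantity studied in \cite{BHK} is
\[
D_n^*(v)=\inf\{D(P\Vert\mu):W(P,\mu)\ge vn/2\}.
\]

\begin{thm}\label{thm:vajda}
For $0<v<2$, with the supremum taken over $1$-Lipschitz $f:S_n\to\R$,
\[
\lim_{n\to\infty}\frac{D_n^*(v)}n
=-\lim_{n\to\infty}\frac1n\ln\sup_f\mu\bigl(f-\E f\ge vn/2\bigr)=L(v).
\]
\end{thm}

\section{Proofs}

All the concentration bounds are proved by induction, so we work on $S_m$
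with $m\ge2$. A \emph{cell} is a pair $z=(x,y)\in\{1,\dots,m\}^2$, with row
$x$ and column $y$. A permutation \emph{contains} $z$ if $\sigma(x)=y$. The
permutations containing $z$ form a copy of $S_{m-1}$, and $P_z$ denotes $P$
conditioned on this set. For an $m\times m$ matrix $a$, let $\av a$ be the
average of its entries and let $\nrm a=\av{a^2}^{1/2}$. For a random
variable, $\nrm\cdot_2$ is the $L_2$ norm.

The \emph{first-order part} of $f:S_m\to\R$ is the matrix
\[
\hat f(z)=\E_{\mu_z}f-\E f ,
\]
whose rows and columns sum to zero. We call $\alpha:S_m\to[0,\infty)^m$ a
\emph{slope} for $f$ if
\[
f(\sigma)-f(\tau)\le\sum_x\alpha_x(\sigma)\ind{\sigma(x)\ne\tau(x)}
\qquad\text{for all }\sigma,\tau .
\]
We then put
\[
\nrm\alpha=\bigl(\E|\alpha|^2/m\bigr)^{1/2},\qquad
\bar\alpha(x,y)=\E[\alpha_x(\sigma)\mid\sigma(x)=y].
\]
By Jensen's inequality, $\nrm{\bar\alpha}\le\nrm\alpha$.

We begin with a standard consequence of Hoeffding's variance formula
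\cite{Hoe}.

\begin{lem}\label{lem:bessel}
Every $g:S_m\to\R$ satisfies $\nrm{\hat g}^2\le(2/m)\,\E g^2$.
\end{lem}

\begin{proof}
Let $H(\sigma)=\sum_x\hat g(x,\sigma(x))$. Since the rows and columns of
$\hat g$ sum to zero,
\[
\E gH=m\nrm{\hat g}^2,\qquad
\E H^2=\Bigl(\frac1m+\frac1{m(m-1)}\Bigr)\sum_z\hat g(z)^2
=\frac{m^2\nrm{\hat g}^2}{m-1}.
\]
The Cauchy--Schwarz inequality gives $\nrm{\hat g}^2\le\E g^2/(m-1)$.
\end{proof}

Fix a function $f$ with slope $\alpha$. Regard the rows and the columns as
the two sides of a complete bipartite digraph, and give its arcs the real
lengths
\[
\ell(x\to y)=\hat f(x,y),\qquad
\ell(y\to x)=\bar\alpha(x,y)-\hat f(x,y).
\]
A cyclic shift replaces $k$ cells of a permutation while changing only $k$
of its values. We use this to show that a short random cycle has almost
nonnegative length.

\begin{lem}\label{lem:cycle}
We have $\nrm{\hat f}\le3\nrm\alpha$. Furthermore, let $x_1,\dots,x_k$ be
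uniform rows and $y_1,\dots,y_k$ uniform columns, all independent. Let
$\Gamma$ be the length of the closed walk
$y_1\to x_1\to y_2\to\dots\to x_k\to y_1$ if its $2k$ vertices are distinct,
and let $\Gamma=0$ otherwise. Then
\[
\nrm{\Gamma_-}_2\le6k^2\nrm\alpha/\sqrt m .
\]
\end{lem}

\begin{proof}
For $z=(x,y)$, let $R_z\sigma$ be obtained from $\sigma$ by exchanging the
values at the positions $x$ and $x'=\sigma^{-1}(y)$. Let $\sigma$ be uniform.
If $z_1,\dots,z_k$ have distinct rows and distinct columns, then
$R_{z_1}\cdots R_{z_k}\sigma$ is uniform among the permutations containing
all of them. In particular, for every $g$ and $z$,
\begin{equation}\label{eq:R}
\E g(R_z\sigma)=\E g+\hat g(z).
\end{equation}
If $z$ is uniform and independent of $\sigma$, then $x,x',\sigma$ are
independent and uniform. Hence $R_z\sigma$ is uniform and independent of $x$,
the pair $(\sigma,R_z\sigma)$ is exchangeable, and
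\begin{equation}\label{eq:swap}
\nrm{f(R_z\sigma)-f(\sigma)}_2^2
=2\,\E\bigl(f(\sigma)-f(R_z\sigma)\bigr)_+^2
\le2\,\E(\alpha_x+\alpha_{x'})^2\le8\nrm\alpha^2 .
\end{equation}
The bound on $\nrm{\hat f}$ follows from \eqref{eq:R} and \eqref{eq:swap}.

Put $z_j=(x_j,y_j)$ and $z_j'=(x_j,y_{j+1})$, where $y_{k+1}=y_1$. Each of
the sequences $Z=(z_j)$ and $Z'=(z_j')$ consists of independent uniform
cells. For a function $g$, write
$g_j=g\circ R_{z_1}\circ\dots\circ R_{z_j}$, and let $\E_\sigma$ average over
$\sigma$ only. By \eqref{eq:R},
\[
\E_\sigma f_k-\E f-\sum_{j=1}^k\hat f(z_j)
=\sum_{j=2}^k\widehat{(f_{j-1}-f)}(z_j).
\]
Telescoping and \eqref{eq:swap} give
$\nrm{f_{j-1}(\sigma)-f(\sigma)}_2\le\sqrt8\,(j-1)\nrm\alpha$. The cell $z_j$
is independent of $f_{j-1}$, so Lemma~\ref{lem:bessel} yields
\begin{equation}\label{eq:add}
\Bigl\Vert\E_\sigma f_k-\E f-\sum_{j=1}^k\hat f(z_j)\Bigr\Vert_2
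\le\frac{2k^2\nrm\alpha}{\sqrt m}.
\end{equation}
Similarly, for $g=\alpha_{x_1}$ we have $\E_\sigma g_1=\bar\alpha(z_1)$ and
$\nrm{g_j(\sigma)}_2=\nrm\alpha$, so
\begin{equation}\label{eq:add2}
\nrm{\E_\sigma g_k-\bar\alpha(z_1)}_2
=\Bigl\Vert\sum_{j=2}^k\hat g_{j-1}(z_j)\Bigr\Vert_2
\le\frac{2k\nrm\alpha}{\sqrt m}.
\end{equation}

Suppose that the vertices are distinct, and let $\E[\,\cdot\mid Z]$ denote
the average over the permutations containing $Z$. Then
$\E_\sigma f_k=\E[f\mid Z]$ and $\E_\sigma g_k=\E[\alpha_{x_1}\mid Z]$.
Replacing $Z$ by $Z'$ is a bijection onto the permutations containing $Z'$,
and it changes only the rows $x_1,\dots,x_k$. Therefore
\[
\sum_{j=1}^k\E[\alpha_{x_j}\mid Z]-\E[f\mid Z]+\E[f\mid Z']\ge0 .
\]
Compare the left side with
$\Gamma=\sum_j\bigl(\bar\alpha(z_j)-\hat f(z_j)+\hat f(z_j')\bigr)$. The
difference consists of two errors bounded by \eqref{eq:add} and, by symmetry
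in $j$, of $k$ errors bounded by \eqref{eq:add2}. Adding these bounds proves
the lemma.
\end{proof}

A digraph without negative cycles has a potential, given by shortest paths.
This classical fact underlies the Bellman--Ford algorithm and Rockafellar's
theorem on cyclic monotonicity \cite{Roc}. Since we control only short random
cycles, we run a few Bellman--Ford updates through random vertices. The
outcome is the key lemma of the paper.

\begin{lem}\label{lem:two}
There is an absolute constant $C_0$ such that the following holds with
$\eps_m=C_0/\sqrt{\ln m}$. If $f:S_m\to\R$ has slope $\alpha$, then there are
functions $\varphi,\psi$ and matrices $b,r$ with
\[
\hat f(x,y)+\varphi(x)-\psi(y)=b(x,y)+r(x,y),\qquad
0\le b\le\bar\alpha,\qquad\nrm r\le\eps_m\nrm\alpha .
\]
Consequently, every matrix $s$ with zero row and column sums satisfies
\begin{equation}\label{eq:key}
\av{s\hat f}\le\av{\bar\alpha s_+}+\av{rs}
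\le\av{\bar\alpha s_+}+\eps_m\nrm\alpha\nrm s .
\end{equation}
\end{lem}

\begin{proof}
Given $\varphi$ and $\psi$, let $b(x,y)$ be the point of
$[0,\bar\alpha(x,y)]$ nearest to $\hat f(x,y)+\varphi(x)-\psi(y)$. Then
$\nrm r^2$ equals
\[
\Delta(\varphi,\psi)
=\bigl\langle(\psi(y)-\varphi(x)-\ell(x\to y))_+^2\bigr\rangle
+\bigl\langle(\varphi(x)-\psi(y)-\ell(y\to x))_+^2\bigr\rangle,
\]
so it suffices to make $\Delta$ small.

Let $N=\lceil\frac14\ln m\rceil$, and let
\begin{equation}\label{eq:seq}
x_0,\,y_0,\,x_1,\,y_1,\,\dots,\,x_N,\,y_N,\,x_*,\,y_*
\end{equation}
be independent uniform rows and columns. Start with
$\psi_0(y)=\ell(x_0\to y)$ and $\varphi_0(x)=\psi_0(y_0)+\ell(y_0\to x)$.
For $1\le j\le N$, set
\begin{align*}
\psi_j(y)&=\min\{\psi_{j-1}(y),\ \varphi_{j-1}(x_j)+\ell(x_j\to y)\},\\
\varphi_j(x)&=\min\{\varphi_{j-1}(x),\ \psi_{j-1}(y_j)+\ell(y_j\to x)\}.
\end{align*}
The vertices $x_j,y_j,x_*,y_*$ are independent of
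$(\varphi_{j-1},\psi_{j-1})$. Hence
\[
\E\,\Delta(\varphi_{j-1},\psi_{j-1})
=\nrm{\psi_{j-1}(y_*)-\psi_j(y_*)}_2^2
+\nrm{\varphi_{j-1}(x_*)-\varphi_j(x_*)}_2^2 .
\]
The decrements are nonnegative, so the sum of their squares is at most the
square of their sum. Thus
\begin{equation}\label{eq:energy}
\sum_{j=1}^N\E\,\Delta(\varphi_{j-1},\psi_{j-1})
\le\nrm{\psi_0(y_*)-\psi_N(y_*)}_2^2
+\nrm{\varphi_0(x_*)-\varphi_N(x_*)}_2^2 .
\end{equation}

We now bound the right side. Call a subsequence of \eqref{eq:seq}
\emph{admissible} if it has even length and alternates between rows and
columns. Such a subsequence defines a closed walk, and hence a variable
$\Gamma$ as in Lemma~\ref{lem:cycle}. Let $\Xi$ be the sum of $\Gamma_-$ over
all admissible subsequences. Since $\frac14\ln4<\frac12$,
\[
\nrm\Xi_2\le4^{N+2}\cdot6(N+2)^2\nrm\alpha/\sqrt m\le C\nrm\alpha .
\]
The closed walk of every admissible subsequence has length at least $-\Xi$,
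even if it repeats a vertex. Indeed, if the walk is $(u_1,\dots,u_{2k})$ and
$u_i=u_j$ with $i<j$, then it splits into the closed walks
$(u_i,\dots,u_{j-1})$ and $(u_1,\dots,u_{i-1},u_j,\dots,u_{2k})$. These come
from disjoint admissible subsequences, and we can continue until no vertex is
repeated.

By induction, each of $\varphi_j(x)$ and $\psi_j(y)$ is the length of a walk
from $x_0$ to its argument. The vertices of this walk, except for the last,
form a subsequence of $x_0,y_0,\dots,x_j,y_j$. Closing up the walks that end
at $y_*$ and $x_*$ gives
\[
\psi_N(y_*)+\ell(y_*\to x_0)\ge-\Xi,\qquad
\varphi_N(x_*)+\ell(x_*\to y_*)+\ell(y_*\to x_0)\ge-\Xi .
\]
So each total decrement in \eqref{eq:energy} lies between $0$ and $\Xi$ plus
the lengths of at most four uniformly random arcs. By Lemma~\ref{lem:cycle},
the length of such an arc has $L_2$ norm at most $4\nrm\alpha$. The right
side of \eqref{eq:energy} is therefore at most $C\nrm\alpha^2$. For some $j$
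and some outcome, we get
$\Delta(\varphi_{j-1},\psi_{j-1})\le C\nrm\alpha^2/N$, as required.

Finally, $s$ is orthogonal to $\varphi(x)-\psi(y)$. Hence
$\av{s\hat f}=\av{bs}+\av{rs}$, and \eqref{eq:key} follows from
$bs\le\bar\alpha s_+$.
\end{proof}

The inductions use the following notation. For a distribution $P$ on $S_m$,
let
\[
p(x,y)=mP(\sigma(x)=y),\qquad s=p-1,\qquad\pi=p/m^2,\qquad h=\av{p\ln p}.
\]
The rows and columns of $s$ sum to zero. Also, $\pi$ is a distribution on
cells, and $h$ is its divergence from the uniform one. We have
$P=\sum_z\pi(z)P_z$ and
\begin{align}
D(P\Vert\mu)&=h+\sum_z\pi(z)D(P_z\Vert\mu_z),\label{eq:chain}\\
\sum_z\pi(z)\E_{\mu_z}f&=\E f+\av{s\hat f},\label{eq:mix}\\
\E_Pf-\E f&=\av{s\hat f}+\sum_z\pi(z)(\E_{P_z}f-\E_{\mu_z}f).\label{eq:step}
\end{align}
Here \eqref{eq:chain} is the chain rule, averaged over the row on which we
condition. Taylor's theorem gives $p\ln p-p+1\ge s^2/(2\max\{1,p\})$, so
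\begin{equation}\label{eq:taylor}
\Bigl\langle\frac{s^2}{\max\{1,p\}}\Bigr\rangle\le2h .
\end{equation}
We will also use the variational formula
$\ln\E e^g=\max_P\{\E_Pg-D(P\Vert\mu)\}$, whose maximizer is proportional to
$e^g$.

The next lemma realizes the two-valued densities of \cite{BHK} by sets of
permutations.

\begin{lem}\label{lem:tilt}
Let $\theta\in(0,1)$ be rational. There are sets $G_n$ of cells such that
$J_n(\sigma)=\#\{x:(x,\sigma(x))\in G_n\}$ has mean $\theta n+O(1)$ and has
the following property. For each $\theta'\in(0,1)$ there are sets
$B_n(\theta')\subseteq S_n$ on which $J_n=\theta'n+O(1)$, with
\[
\ln\mu(B_n(\theta'))=-n\kl(\theta',\theta)+o(n).
\]
\end{lem}

\begin{proof}
Write $\theta=l/k$. Split $\{1,\dots,n\}$ into blocks $I_1,\dots,I_k$ whose
sizes $n_i$ differ by at most one. Let $G_n$ be the union of the sets
$I_i\times I_j$ with $(j-i)\bmod k<l$. Put $a_{ij}=\theta'/\theta$ for these
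pairs, and $a_{ij}=(1-\theta')/(1-\theta)$ for the others. Every row and
column of $(a_{ij})$ has average one. So for large $n$ there are nonnegative
integers $n_{ij}=na_{ij}/k^2+O(1)$ with row and column sums $n_i$: round
$(n-k)a_{ij}/k^2$ down and fill the bounded deficits.

Let $B_n(\theta')$ consist of the permutations that send exactly $n_{ij}$
points of $I_i$ into $I_j$, for all $i,j$. By Stirling's formula,
\[
\ln\mu(B_n(\theta'))=\ln\frac{\prod_i(n_i!)^2}{n!\prod_{i,j}n_{ij}!}
=-\frac n{k^2}\sum_{i,j}a_{ij}\ln a_{ij}+o(n)
=-n\kl(\theta',\theta)+o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vajda}]
Let $E_n=-\ln\sup_f\mu(f-\E f\ge vn/2)$. If $P$ is $\mu$ conditioned on an
event $B=\{f-\E f\ge vn/2\}$, then $W(P,\mu)\ge vn/2$ and
$D(P\Vert\mu)=-\ln\mu(B)$. Hence $D_n^*(v)\le E_n$. The function $J_n$ is
$1$-Lipschitz. Applying Lemma~\ref{lem:tilt} with $\theta'>\theta+v/2$ and
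using \eqref{eq:L}, we obtain $\limsup E_n/n\le L(v)$.

It remains to bound $D_n^*(v)$ from below. Choose $\lambda\ge0$ such that
$\lambda/2$ is a subgradient of $L$ at $v$. Let $\Lambda_m$ be the maximum of
\[
\lambda(\E_Pf-\E f)-D(P\Vert\mu)
\]
over distributions $P$ and $1$-Lipschitz functions $f$ on $S_m$, so that
$\Lambda_1=0$. At a maximizing pair, $P$ is proportional to $e^{\lambda f}$.
Exchanging the values $y$ and $y'$ shows that
$p(x,y)\le e^{2\lambda}p(x,y')$. Thus $p\le e^{2\lambda}$ and
$\nrm s\le\nrm p\le e^\lambda$.

Let $V=\av{|s|}=2\av{s_+}$. This is the $L_1$ distance from $\pi$ to the
uniform distribution, so $h\ge L(V)$. Combining \eqref{eq:chain},
\eqref{eq:step} and \eqref{eq:key} with $\alpha_x\equiv1$ gives
\[
\Lambda_m-\Lambda_{m-1}\le\lambda\av{s\hat f}-h
\le\frac{\lambda V}2-L(V)+\lambda e^\lambda\eps_m
\le\frac{\lambda v}2-L(v)+\lambda e^\lambda\eps_m .
\]
Therefore $\Lambda_n\le n(\lambda v/2-L(v))+o(n)$. By Kantorovich duality,
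$W(P,\mu)$ is the maximum of $\E_Pf-\E f$ over $1$-Lipschitz $f$. It follows
that $D_n^*(v)\ge\lambda vn/2-\Lambda_n\ge nL(v)-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mau}]
Let $f$ have the constant slope $\alpha=c$ on $S_m$, so that
$\nrm\alpha=|c|/\sqrt m$. We first show that, for every $P$,
\begin{equation}\label{eq:one}
\av{s\hat f}\le\beta_m\nrm\alpha\sqrt{h/2},
\end{equation}
where $\beta_m$ depends only on $m$ and tends to $1$. Pinsker's inequality in
each row and the Cauchy--Schwarz inequality give
$\av{\bar\alpha s_+}\le\nrm\alpha\sqrt{h/2}$. By \eqref{eq:key}, it remains
to bound $\av{rs}$. Since $p$ may now be large, we truncate it.

In Lemma~\ref{lem:two} we may assume that $\psi$ has mean zero. Then
$\hat f,\varphi,\psi$ are orthogonal when viewed as matrices, so
$\nrm\varphi,\nrm\psi\le\nrm{b+r}\le C\nrm\alpha$. By \eqref{eq:R},
$|\hat f(x,y)|\le c_x+\nrm\alpha$. Hence
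\[
|r(x,y)|\le\bigl(2c_x+\nrm\alpha+|\varphi(x)|\bigr)+|\psi(y)|,
\]
a function of $x$ plus a function of $y$, each of norm at most
$C\nrm\alpha$.

Put $M=e^2+1/\eps_m$ and $s'=s\ind{p>M}$. The row and column averages of $s'$
lie in $[0,1]$, so $\av{|r|s'}\le C\nrm\alpha\av{s'}^{1/2}$. Where $p>M$ we
have $p\ln p-p+1\ge(\ln M-1)s$, so $\av{s'}\le h/(\ln M-1)$. Also,
$\nrm{s-s'}^2\le2Mh$ by \eqref{eq:taylor}. Altogether,
\[
\av{rs}\le\Bigl(\eps_m\sqrt{2M}+\frac C{\sqrt{\ln M-1}}\Bigr)
\nrm\alpha\sqrt h .
\]
The bracket tends to zero, which proves \eqref{eq:one}.

Let $\Sigma_m=\beta_2^2+\dots+\beta_m^2$. We claim that
\begin{equation}\label{eq:T1}
\E_Pf-\E f\le|c|\sqrt{\frac{\Sigma_m}{2m}\,D(P\Vert\mu)} .
\end{equation}
This is trivial for $m=1$. Assume it for $m-1$. On the permutations
containing $z=(x,y)$, the function $f$ has a constant slope of squared norm
$|c|^2-c_x^2$, whose $\pi$-average is $(m-1)|c|^2/m$. By \eqref{eq:chain},
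\eqref{eq:step}, \eqref{eq:one} and the Cauchy--Schwarz inequality,
\[
\E_Pf-\E f\le\frac{|c|}{\sqrt{2m}}
\Bigl(\beta_m\sqrt h+\sqrt{\Sigma_{m-1}}\sqrt{D(P\Vert\mu)-h}\Bigr).
\]
A second application of Cauchy--Schwarz gives \eqref{eq:T1}.

Set $1+\eta_n=\Sigma_n/n$. As in \cite{BG}, the moment bound follows from
\eqref{eq:T1} for $\pm f$ and the variational formula. Markov's inequality
gives the tail bound. Taking $c_x\equiv1$ shows that
$\limsup\varsigma_n^2/n\le1/4$. Conversely, the definition of
$\varsigma_n^2$ gives $E_n\ge v^2n^2/(8\varsigma_n^2)$. By
Theorem~\ref{thm:vajda}, $\liminf\varsigma_n^2/n\ge v^2/(8L(v))$, and this
tends to $1/4$ as $v\to0$.
\end{proof}

Theorem~\ref{thm:tal} requires two more lemmas. The first contains Marton's
triangle inequality \cite{Mar96}, and it reduces the problem to bounded $p$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item[(i)] $T(P_1,P_3)^{1/2}\le T(P_1,P_2)^{1/2}+T(P_2,P_3)^{1/2}$.
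\item[(ii)] Let $0<\kappa\le1/2$, and let $T(P)$ stand for either $T(P,\mu)$
or $T(\mu,P)$. Then $\kappa T(P)-D(P\Vert\mu)$ attains its maximum at a
distribution $P$ with full support and $p\le e^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Glue two couplings into a Markov chain $X_1,X_2,X_3$ with $X_i\sim P_i$, and
put $q^{ij}_x=\Pr(X_j(x)\ne X_i(x)\mid X_i)$. Then
\[
q^{13}_x\le q^{12}_x+\E[q^{23}_x\mid X_1].
\]
The inequalities of Minkowski and Jensen give (i). If $a,b\ge0$ and
$0\le t\le\min\{1,a+b\}$, then $t^2\le a^2+2b$. So the same display also
gives
\[
T(P_1,P_3)\le T(P_1,P_2)+2W(P_2,P_3),\qquad
T(P_1,P_3)\le2W(P_1,P_2)+T(P_2,P_3).
\]
Thus $|T(P)-T(P')|\le2W(P,P')$. In particular, the maximum in (ii) is
attained at some $P$.

Suppose that $P(\sigma)>0$ and $d(\sigma,\tau)=2$, and move a small mass
$\delta$ from $\sigma$ to $\tau$. This decreases $\kappa T$ by at most
$2\delta$. The derivative of the divergence at $\delta=0$ is
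$\ln(P(\tau)/P(\sigma))\in[-\infty,\infty)$. Maximality therefore forces
$P(\tau)\ge e^{-2}P(\sigma)$. Since transpositions generate $S_m$, the
support of $P$ is full. Exchanging two values gives $p(x,y)\le e^2p(x,y')$,
and averaging over $y'$ gives $p\le e^2$.
\end{proof}

The second lemma is the induction step. It applies Lemma~\ref{lem:two} to the
dual variables of the transport problem. Duality for such costs is developed
in \cite{GRST}; we derive the finite case that we need.

\begin{lem}\label{lem:rec}
Let $P$ have full support on $S_m$, and let $(Q,Q')$ be either $(P,\mu)$ or
$(\mu,P)$. Put $T=T(Q,Q')$ and $\overline T=\sum_z\pi(z)T(Q_z,Q'_z)$. Then
\[
\Bigl(1+\frac1m\Bigr)T\le\overline T
+2\sqrt{T/m}\,\bigl(\sqrt{2h}+\eps_m\nrm s\bigr).
\]
\end{lem}

\begin{proof}
Let $(X,Y)$ be an optimal coupling of $Q$ and $Q'$, and let
$q_x(\sigma)=\Pr(Y(x)\ne\sigma(x)\mid X=\sigma)$. The derivative of the cost
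with respect to the mass at $(\sigma,\tau)$ is
$2\sum_xq_x(\sigma)\ind{\sigma(x)\ne\tau(x)}$. By first-order optimality, the
coupling also minimizes this linear cost. Linear programming duality then
provides functions $F,g$ such that
\begin{equation}\label{eq:dual}
F(\sigma)-g(\tau)\le
\sum_x\bigl(2q_x(\sigma)\ind{\sigma(x)\ne\tau(x)}-q_x(\sigma)^2\bigr)
\end{equation}
for all $\sigma,\tau$, with equality almost surely at $(X,Y)$. Here the term
$|q(\sigma)|^2$ has been absorbed into $F$. The case of equality gives
\begin{equation}\label{eq:F}
F(\sigma)=\E[g(Y)\mid X=\sigma]+|q(\sigma)|^2,\qquad
\E_QF-\E_{Q'}g=T .
\end{equation}

For $z=(x,y)$, let $\bar q(z)=\E_{Q_z}q_x$ and $w(z)=\E_{Q_z}q_x^2$, so that
$\bar q^2\le w$. Integrate \eqref{eq:dual} against an optimal coupling of
$Q_z$ and $Q'_z$. Row $x$ contributes $-w(z)$. In the other rows, condition
on $\sigma$ and use $2ab-a^2\le b^2$. After averaging over $z$, we obtain
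\begin{equation}\label{eq:fibre}
\sum_z\pi(z)\bigl(\E_{Q_z}F-\E_{Q'_z}g\bigr)\le\overline T-\av{pw}.
\end{equation}

\emph{Case 1: $(Q,Q')=(P,\mu)$.} Here $\av{pw}=T/m$. By \eqref{eq:mix} and
\eqref{eq:F}, the left side of \eqref{eq:fibre} is $T-\av{s\hat g}$. Since
\eqref{eq:dual} is an equality at $(X,Y)$, we have, almost surely and for
every $\tau$,
\[
g(Y)-g(\tau)\le2\sum_xq_x(X)\ind{X(x)=Y(x)}\ind{Y(x)\ne\tau(x)}.
\]
Thus $g$ has the slope
\[
\alpha_x(\tau)=2\,\E\bigl[q_x(X)\ind{X(x)=Y(x)}\bigm|Y=\tau\bigr],
\]
and $\nrm\alpha\le2\sqrt{T/m}$. Because $Y(x)$ is uniform,
\[
\bar\alpha(x,y)=2m\,\E\bigl[q_x(X)\ind{X(x)=Y(x)=y}\bigr]
=2p\,(\bar q-w)\le2p\,\bar q\,(1-\bar q)\le2\bar q .
\]
The last step uses $p(1-\bar q)=m\Pr(X(x)=Y(x)=y)\le1$. By
\eqref{eq:taylor},
\[
\av{\bar\alpha s_+}\le2\av{pw}^{1/2}\av{s_+^2/p}^{1/2}
\le2\sqrt{T/m}\,\sqrt{2h}.
\]
Bounding $\av{s\hat g}$ by \eqref{eq:key} finishes this case.

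\emph{Case 2: $(Q,Q')=(\mu,P)$.} Here $\av w=T/m$, and the left side of
\eqref{eq:fibre} is $T+\av{s\hat F}$. Fix $\sigma$ and $\sigma'$, and average
\eqref{eq:dual} over $\tau$ with the law of $Y$ given $X=\sigma'$. A row with
$\sigma(x)=\sigma'(x)$ contributes
$2q_x(\sigma)q_x(\sigma')-q_x(\sigma)^2\le q_x(\sigma')^2$. Any other row
contributes at most $2q_x(\sigma)-q_x(\sigma)^2$. In view of \eqref{eq:F},
this shows that $F$ has the slope $\alpha_x=2q_x-q_x^2$. Thus
$\nrm\alpha\le2\sqrt{T/m}$ and $\bar\alpha=2\bar q-w$. Applying
\eqref{eq:key} to $-s$, we get
\[
T\le\overline T-\av{(p+s_-)w}+2\av{\bar qs_-}
+2\eps_m\sqrt{T/m}\,\nrm s .
\]
To finish, note that $p+s_-\ge1$, and that
$\av{\bar qs_-}\le\sqrt{T/m}\,\sqrt{2h}$ by \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tal} (a)]
Let $\gamma_m=(\sqrt2+4\eps_m)^2$, which decreases to $2$. Define
\[
\kappa_1=\frac1{\gamma_2},\qquad
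\kappa_m=\kappa_{m-1}\Bigl(1+\frac{1-\gamma_m\kappa_{m-1}}m\Bigr).
\]
For $0\le t\le1$ we have $t\le t(1+(1-t)/m)\le1$. By induction, therefore,
$\kappa_{m-1}\le\kappa_m\le1/\gamma_m\le1/2$.

We prove the inequality by induction on $m$, the case $m=1$ being trivial. By
Lemma~\ref{lem:tame}(ii), it suffices to consider $P$ with full support and
$p\le e^2$. Then $\nrm s\le4\sqrt h$ by \eqref{eq:taylor}. In the notation of
Lemma~\ref{lem:rec}, the induction hypothesis and \eqref{eq:chain} give
$\kappa_{m-1}\overline T\le D(P\Vert\mu)-h$. That lemma now yields
\[
\kappa_{m-1}\Bigl(1+\frac1m\Bigr)T
\le D(P\Vert\mu)-h+2\kappa_{m-1}\sqrt{\frac{\gamma_mTh}m}
\le D(P\Vert\mu)+\frac{\gamma_m\kappa_{m-1}^2}m\,T .
\]
This is exactly $\kappa_mT\le D(P\Vert\mu)$.

It remains to estimate $\kappa_n$. Let $k=\lceil\sqrt n\,\rceil$. By
monotonicity,
\[
\kappa_m-\kappa_{m-1}\ge\frac{\kappa_1(1-\gamma_k\kappa_n)_+}m,
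\qquad k\le m\le n .
\]
The left sides sum to at most $1/2$, so $1-\gamma_k\kappa_n\le C/\ln n$.
Since $\gamma_k=2+O(1/\sqrt{\ln n})$, we conclude that
$\kappa_n=\frac12-O(1/\sqrt{\ln n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tal} (b)]
The first step follows Marton \cite{Mar96} and Dembo \cite{Dem}. Let $\mu_A$
be $\mu$ conditioned on $A$. For every $P$, part (a) and
Lemma~\ref{lem:tame}(i) give
\[
\E_Pd_{\rm c}(\sigma,A)^2\le T(P,\mu_A)\le2T(P,\mu)+2T(\mu,\mu_A)
\le\frac2{\kappa_n}\Bigl(D(P\Vert\mu)+\ln\frac1{\mu(A)}\Bigr).
\]
By the variational formula, \eqref{eq:tal} holds with $K=\kappa_n/2$. Hence
$\liminf K_n\ge1/4$.

For the converse, take $A=B_n(\theta-\delta)$ and $B=B_n(\theta+\delta)$ from
Lemma~\ref{lem:tilt}. A permutation $\sigma\in B$ contains
$(\theta+\delta)n+O(1)$ cells of $G_n$. Every $\tau\in A$ misses at least
$2\delta n-O(1)$ of these cells. By the Cauchy--Schwarz inequality,
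\[
d_{\rm c}(\sigma,A)^2\ge\frac{4\delta^2n}{\theta+\delta}-O(1),
\qquad\sigma\in B .
\]
Restricting the expectation in \eqref{eq:tal} to $B$, we find that
\[
\limsup_{n\to\infty}K_n\le\frac{\theta+\delta}{4\delta^2}
\bigl(\kl(\theta+\delta,\theta)+\kl(\theta-\delta,\theta)\bigr).
\]
As $\delta\to0$, the right side tends to $1/(4(1-\theta))$. Letting
$\theta\to0$ completes the proof.
\end{proof}

\section{Application: sampling without replacement}

Let $f:S_n\to\R$ have slope $\alpha$. Integrate the defining inequality of a
slope against an optimal coupling. The Cauchy--Schwarz inequality and
Theorem~\ref{thm:tal}(a) then give
\begin{equation}\label{eq:app}
-\sqrt{\frac{\E|\alpha|^2\,D(P\Vert\mu)}{\kappa_n}}
\le\E_Pf-\E f\le
\sqrt{\frac{\E_P|\alpha|^2\,D(P\Vert\mu)}{\kappa_n}} .
\end{equation}
Tail bounds follow by taking $P$ to be $\mu$ conditioned on a tail event.

Consider a population $a_1,\dots,a_n\in[0,1]$, and draw a sample
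$\xi=(a_{\sigma(1)},\dots,a_{\sigma(k)})$ without replacement. Let
$\Phi:\R^k\to\R$ be convex and $1$-Lipschitz for the Euclidean norm. The
absolute values of the coordinates of a subgradient at $\xi$ form a slope for
$\Phi(\xi)$ with $|\alpha|\le1$. Hence
\[
\mu\bigl(|\Phi(\xi)-\E\Phi(\xi)|\ge t\bigr)\le2\exp(-\kappa_nt^2),
\qquad t>0 .
\]
An inequality of this form is due to Adamczak, Chafa\"{\i} and Wolff
\cite{ACW}, and Samson \cite{Sam} obtained the exponent $t^2/8$. As the
population grows, our exponent approaches the value $t^2/2$ known for
independent sampling, whatever the sampling fraction.

As a second example, let $f(\sigma)=\max_a\sum_xa(x,\sigma(x))$, where $a$
ranges over a finite family of matrices with entries in $[0,1]$. If $a$
attains the maximum at $\sigma$, then $\alpha_x(\sigma)=a(x,\sigma(x))$
defines a slope with $|\alpha|^2\le f$. Since $u^2/(\E f+u)$ increases with
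$u>0$, \eqref{eq:app} gives
\[
\mu(f\ge\E f+t)\le\exp\Bigl(-\frac{\kappa_nt^2}{\E f+t}\Bigr),\qquad
\mu(f\le\E f-t)\le\exp\Bigl(-\frac{\kappa_nt^2}{\E f}\Bigr).
\]
The corresponding bounds in \cite{Sam} have $1/8$ in place of $\kappa_n$. The
limit $1/2$ is optimal in each tail. To see this, take $f=J_n$ and
$t=\delta n-O(1)$ in Lemma~\ref{lem:tilt}, and let $n\to\infty$, $\delta\to0$
and $\theta\to0$ in that order. It follows that each of the two inequalities
in Theorem~\ref{thm:tal}(a) is asymptotically sharp on its own.

\end{document}
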